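# Faraday resonance tongues of all orders in spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical theory of the Faraday instability that follows a quench of the Raman phase in a spin-orbit coupled Bose-Einstein condensate with spin-independent interaction. A single product formula gives the weak-coupling growth rate and width of every nondegenerate density, spin and combination tongue, for any detuning and quench phase. At arbitrary coupling, above an explicit wave number, every collision of Floquet multipliers opens an unstable band unless it occurs at one exceptional quasi-frequency. As a result there are infinitely many unstable bands at every nonzero coupling. Without detuning, the odd fundamental tongues are exactly closed, and the combination tongues obey a bound independent of the coupling. With detuning, a combination tongue splits at first order in the coupling for a generic quench, and no earlier than third order when the dressed states are equally populated.

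## I. Introduction

A uniform state that oscillates in time can break translation symmetry by amplifying pairs of waves. The standard example is the vibrated liquid layer of Faraday [1]. The same mechanism was predicted [2] and observed [3] in Bose-Einstein condensates (BECs). The natural frequencies tell us where resonances may occur. To know which pattern appears, one also needs to know which resonance tongues are open and how fast they grow.

A two-component BEC can supply the oscillation by itself. Dynamical instabilities of coherently coupled condensates were examined by Floquet analysis in Ref. [4]. Chen *et al.* [5] obtained Faraday patterns from Rabi oscillation when the interaction coefficients are unequal. With Raman-induced spin-orbit (SO) coupling [6], patterns have been generated from dynamically unstable states [7] and by external modulation [8,9].

The closest work is that of Zhang, Liu and Zhang [10]. They showed that with SO coupling a quench of the Raman phase suffices, even for equal interaction coefficients. They derived the resonance conditions at vanishing coupling and computed the tongues numerically, resolving them up to third order. They also observed that the combination tongues hardly move at zero detuning and split at nonzero detuning. To our knowledge, no formula for the growth rates, the drift or the splitting has been given, and the existence of the higher tongues has remained undecided. Here we derive these formulas and prove that infinitely many bands are open at every nonzero coupling. The key property is that the interaction acts only through the total density. Neighboring Floquet harmonics are then joined by one scalar factor, which has a single zero.

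Section II sets up the linearized equations. Section III derives the growth rates of the tongues, and Sec. IV treats arbitrary SO coupling. The positions of the combination tongues are discussed in Sec. V, and we conclude in Sec. VI. The Appendix justifies the two-mode reduction and its error terms.

## II. System model

We use the dimensionless Gross-Pitaevskii equation of Ref. [10] for a homogeneous BEC of unit density,

$$
i\partial_t\Psi=\Big[-\frac{\nabla^2}{2}-i\gamma\sigma_z\partial_x+\frac12\begin{pmatrix}\Delta&\Omega e^{i\phi}\\ \Omega e^{-i\phi}&-\Delta\end{pmatrix}+g\Psi^\dagger\Psi\Big]\Psi .\tag{1}
$$

Here $\gamma$ is the SO coupling and $g>0$. The Raman coupling $\Omega>0$, the detuning $\Delta$ and the phase $\phi$ take their values after the quench. The spatial dimension may be one, two or three.

Let $R=\sqrt{\Omega^2+\Delta^2}$ and $T=2\pi/R$. We work in the basis of the upper and lower dressed states at zero momentum, with Pauli matrices $\tau_i$, choosing phases so that $\sigma_z=(\Delta\tau_z+\Omega\tau_x)/R$. Up to a global phase and a shift of time, every uniform solution is

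$$
\Psi=e^{-igt}e^{-iRt\tau_z/2}\alpha,\qquad \alpha=(a,b)^{\mathsf T}=\Big(\cos\frac\theta2,\ \sin\frac\theta2\Big)^{\mathsf T}.\tag{2}
$$

We assume that it is not stationary, so $0<\theta<\pi$. The initial state $(1,1)/\sqrt2$ of Ref. [10] gives $\cos\theta=(\Omega/R)\cos\phi$. In particular, the quench to $\phi=-\pi/2$ has $\theta=\pi/2$ for every $\Delta$.

We replace $\alpha$ in Eq. (2) by $\alpha+ue^{i\mathbf k\cdot\mathbf r}+v^*e^{-i\mathbf k\cdot\mathbf r}$, with $u=(u_+,u_-)^{\mathsf T}$ and $v=(v_+,v_-)^{\mathsf T}$, and define

$$
k=|\mathbf k|,\quad \epsilon=\frac{k^2}{2},\quad \eta=\frac{\gamma k_x}{k},\quad z=\frac{\eta k\Delta}{R},\quad w=\frac{\eta k\Omega}{R}.
$$

The linearized equations are

$$
i\dot u=(\epsilon+W)u+g\rho\alpha,\qquad i\dot v=(-\epsilon+W^*)v-g\rho\alpha,\qquad W=\begin{pmatrix}z&we^{iRt}\\ we^{-iRt}&-z\end{pmatrix},\tag{3}
$$

where $\rho=\alpha^{\mathsf T}(u+v)$ is the density fluctuation. We always vary $k$ along a fixed direction, so $\eta$ is constant. Small $\eta$ describes both weak SO coupling and, for any $\gamma$, directions nearly perpendicular to $x$.

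It is useful to regroup the amplitudes as $X=(x,y)$, with $x=(u_+,v_-)^{\mathsf T}$ and $y=(u_-,v_+)^{\mathsf T}$. Set $\sigma=\mathrm{diag}(1,-1)$, $\Sigma=\mathrm{diag}(\sigma,\sigma)$, $\beta=(b,a)^{\mathsf T}$ and $\xi=(\alpha,\beta)$. Then $\rho=\xi^{\mathsf T}X$ and

$$
i\Sigma\dot X=HX,\qquad H=\begin{pmatrix}\epsilon+z&w\sigma e^{iRt}\\ w\sigma e^{-iRt}&\epsilon-z\end{pmatrix}+g\,\xi\xi^{\mathsf T}.\tag{4}
$$

Let $\Phi(t)$ be the fundamental matrix and $F=\Phi(T)$ the monodromy matrix. Since $H$ is Hermitian and $\mathrm{tr}\,\Sigma H=0$,

$$
\Phi^\dagger\Sigma\Phi=\Sigma,\qquad \det F=1 .\tag{5}
$$

We write the multipliers, the eigenvalues of $F$, as $\mu=e^{-i\omega T}$ and call $\omega$ the quasi-frequency. The growth rate is $\mathrm{Im}\,\omega$. By Eq. (5), multipliers off the unit circle come in pairs $\mu,1/\mu^*$. Stability is therefore always neutral, and the asymptotic stability inferred in Ref. [10] from a truncated expansion of $F$ does not occur.

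## III. Parametric resonance of arbitrary order

At $\eta=0$, the density and spin waves have frequencies $\omega_d=\sqrt{\epsilon(\epsilon+2g)}$ and $\omega_s=\epsilon$. The resonance conditions are [10]

$$
\omega_{\rm I}+\omega_{\rm II}=nR,\qquad \omega_{\rm I},\omega_{\rm II}\in\{\omega_d,\omega_s\},\qquad n=1,2,\dots\tag{6}
$$

Let $\nu$ be the number of spin waves in the pair. The cases $\nu=0,2$ are fundamental resonances, and $\nu=1$ is the combination resonance.

We call a resonance nondegenerate if $\omega_d-\omega_s$ is not a multiple of $R$, and we assume this in all expansions in $\eta$. Because $\omega_d-\omega_s$ increases from $0$ to $g$, the assumption always holds for $g\le R$. For $g>R$ it excludes at most finitely many resonances.

Substituting $X=\sum_jX_je^{-i\omega_jt}$, with $\omega_j=\omega+jR$, into Eq. (4) gives the chain

$$
K(\omega_j)X_j=w\,(JX_{j+1}+J^{\mathsf T}X_{j-1}),\qquad K(\omega)=\omega\Sigma-H|_{w=0},\qquad J=\begin{pmatrix}0&\sigma\\0&0\end{pmatrix}.\tag{7}
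$$

The matrix $K$ is a diagonal matrix minus the rank-one term $g\xi\xi^{\mathsf T}$. Its determinant is

$$
p(\omega)=[(\omega-z)^2-\epsilon^2][(\omega+z)^2-\epsilon^2]-2g\epsilon\,(\omega^2+z^2-\epsilon^2+2\omega z\cos\theta).\tag{8}
$$

At $z=0$ this is $(\omega^2-\omega_d^2)(\omega^2-\omega_s^2)$. Up to $O(z^2)$, its roots are $\pm\omega_d+z\cos\theta$ and $\pm\omega_s-z\cos\theta$. The Sherman-Morrison formula gives the lower-left block of the inverse,

$$
[K^{-1}(\omega)]_{yx}=\frac{g\,B(\omega)A(\omega)^{\mathsf T}}{p(\omega)},\quad
A=\begin{pmatrix}a(\omega+\epsilon+z)\\-b(\omega-\epsilon-z)\end{pmatrix},\quad
B=\begin{pmatrix}b(\omega+\epsilon-z)\\-a(\omega-\epsilon+z)\end{pmatrix}.\tag{9}
$$

Direct multiplication yields the factor that joins two neighboring harmonics,

$$
A(\omega_j)^{\mathsf T}\sigma B(\omega_{j+1})=2\epsilon\sin\theta\,(\omega_j-\omega_*),\qquad
\omega_*=-\frac R2-\frac{zR}{2\epsilon}=-\frac R2-\frac{\eta\Delta}{k}.\tag{10}
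$$

Let $r_-\simeq-\omega_{\rm I}$ and $r_+\simeq\omega_{\rm II}$ be the resonant roots of $p$. Let $X_\pm$ be the corresponding real null vectors of $K$, normalized by $X_\pm^{\mathsf T}\Sigma X_\pm=\pm1$. As for Hill's equation [11,12], the leading coupling comes from the shortest path between the resonant harmonics. The Appendix shows that the peak growth rate is

$$
\Gamma_n=|w|^n\,\big|\mathcal M+O(w^2)\big|\,[1+O(\eta^n)],\qquad
\mathcal M=X_-^{\mathsf T}JK^{-1}(\omega_1)J\cdots K^{-1}(\omega_{n-1})JX_+ ,\tag{11}
$$

where $k$ is chosen so that $\omega_0=r_-$ and $\omega_n=r_+$.

Only the block (9) enters $\mathcal M$. Taking residues in Eq. (9) shows that the end vectors have the same form, $x_-=c_{\rm I}A(r_-)$ and $y_+=c_{\rm II}B(r_+)$. The matrix product therefore factorizes completely:

$$
\mathcal M=c_{\rm I}c_{\rm II}\,g^{n-1}(2\epsilon\sin\theta)^n\,\frac{\prod_{j=0}^{n-1}(\omega_j-\omega_*)}{\prod_{j=1}^{n-1}p(\omega_j)}.\tag{12}
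$$

At $z=0$ the normalized density modes are $(A,B)/(2\sqrt{\epsilon\omega_d})$, so a density wave has $|c|=1/(2\sqrt{\epsilon\omega_d})$. The spin modes are $X_-=(0,a,0,-b)$ and $X_+=(-b,0,a,0)$, while $A(-\epsilon)=(0,2\epsilon b)$ and $B(\epsilon)=(2\epsilon b,0)$. A spin wave thus has $|c|=\cot(\theta/2)/(2\sqrt{\epsilon\omega_s})$.

We arrive at the growth rate of the tongue of order $n$ in all three families,

$$
\boxed{\;\Gamma_n=\frac{\cot^{\nu}(\theta/2)\,\big(2g\epsilon|w|\sin\theta\big)^n}{4g\epsilon\sqrt{\omega_{\rm I}\omega_{\rm II}}}\;
\frac{\prod_{j=0}^{n-1}\big|\omega_j+R/2\big|}{\prod_{j=1}^{n-1}\big|(\omega_j^2-\omega_d^2)(\omega_j^2-\omega_s^2)\big|}+O(\eta^{n+1})\;}\tag{13}
$$

Here $\omega_j=jR-\omega_{\rm I}$, and all quantities are evaluated at the resonance (6). The limit is $\eta\to0$ with $n$ and the other parameters fixed. To leading order, the width of the tongue in $k$ is $4\Gamma_n/\partial_k(\omega_{\rm I}+\omega_{\rm II})$.

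By nondegeneracy the denominator never vanishes. The numerator vanishes only for a fundamental resonance of odd order, through the middle factor $j=(n-1)/2$. In Eq. (12) that factor equals $(r_++r_-)/2+zR/(2\epsilon)$. Hence Eq. (13) holds for the odd fundamental tongues with the replacement

$$
\big|\omega_{(n-1)/2}+R/2\big|\ \longrightarrow\ |z|\,\Big|\frac{R}{2\epsilon}\pm\cos\theta\Big|\tag{14}
$$

and with error $O(\eta^{n+2})$. The upper sign is for density waves and the lower sign for spin waves. These tongues are weaker by one power of $\eta$, and their leading rate contains a factor $|\Delta|$.

For $n=1$ the three leading rates are

$$
\Gamma_1^{ds}=\frac{|\eta|\,g\,\Omega\cos^2(\theta/2)}{\sqrt{R(R+g)(R+2g)}},\quad
\Gamma_1^{dd}=\frac{\eta^2\Omega|\Delta|\sin\theta\,(R+2\epsilon\cos\theta)}{R^3},\quad
\Gamma_1^{ss}=\frac{2\eta^2\Omega|\Delta|\sin\theta\cos^2(\theta/2)}{R^2}.\tag{15}
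$$

This explains why two $n=1$ fundamental peaks emerge in Ref. [10] when a detuning is applied. For the main parameters of that work, $g=1$, $\Omega=2$, $\Delta=0$ and $\theta=\pi/2$, Eq. (13) gives the following values.

| Resonance | $n$ | $k$ | Leading growth rate ($\eta>0$) |
|---|---|---|---|
| combination | 1 | $2/\sqrt3$ | $\eta/\sqrt{24}$ |
| density | 2 | $\sqrt{2\sqrt5-2}$ | $\eta^2/4$ |
| combination | 2 | $4/\sqrt5$ | $4\eta^2/(5\sqrt{24})$ |
| spin | 2 | $2$ | $\eta^2/8$ |
| combination | 3 | $6/\sqrt7$ | $2187\,\eta^3/(17920\sqrt{21})$ |

These are the four clear arcs and the one dim arc reported there. Since $\eta=\gamma k_x/k$, each of them fades as $|k_x/k|^n$ toward the $k_y$ axis.

## IV. Instability analysis at arbitrary spin-orbit coupling

We now take any $\eta\neq0$. No parameter is assumed small, and degenerate resonances are allowed.

### A. Number of Floquet solutions

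Ince proved from a three-term recurrence that the instability intervals of the Mathieu equation never close [13,14]. We adapt his idea to the four-component chain (7). Its equations on the link $(j,j+1)$ are

$$
(\omega_j\sigma-\epsilon-z)x_j-w\sigma y_{j+1}=g\rho_j\alpha,\qquad
(\omega_{j+1}\sigma-\epsilon+z)y_{j+1}-w\sigma x_j=g\rho_{j+1}\beta .\tag{16}
$$

Put $s_j=\alpha^{\mathsf T}x_j$, so that $\beta^{\mathsf T}y_j=\rho_j-s_j$.

Take two Floquet solutions $X$ and $\tilde X$ with the same $\omega$. Multiply Eqs. (16) for $X$ by $\tilde x_j^{\mathsf T}$ and $\tilde y_{j+1}^{\mathsf T}$, add them, and subtract the same expression with the solutions exchanged. The left sides cancel, which shows that $\rho_j\tilde s_j-\tilde\rho_js_j$ is independent of $j$. Fourier coefficients decay, so this constant is zero. At each $j$, the pairs $(\rho_j,s_j)$ of all solutions therefore lie on one line.

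Suppose next that $\rho_j=s_j=0$, so that $x_j=c\,(b,-a)^{\mathsf T}$. Eliminating $y_{j+1}$ from Eqs. (16) gives

$$
cP_j=cQ_j=gw\rho_{j+1},\tag{17}
$$

where

$$
P_j=(\omega_j-\epsilon-z)(\omega_{j+1}-\epsilon+z)-w^2,\qquad Q_j=(\omega_j+\epsilon+z)(\omega_{j+1}+\epsilon-z)-w^2 .
$$

The terms $w^2$ cancel in the difference, so $Q_j-P_j=4\epsilon(\omega_j-\omega_*)$ exactly. If $\omega_j\ne\omega_*$, then $c=0$, and $x_j$, $y_{j+1}$, $\rho_{j+1}$ and $s_{j+1}$ all vanish.

The step also works backward. If $\rho_{j+1}=s_{j+1}=0$, then $y_{j+1}=c\,(a,-b)^{\mathsf T}$ and $cP_j=cQ_j=gw\rho_j$.

If no $\omega_j$ equals $\omega_*$, one linear condition thus forces a solution to vanish identically. Otherwise there is exactly one exceptional link. One condition at each of its ends removes everything outside it, and at most the constant $c$ remains. We conclude that

> *Every multiplier has exactly one independent eigenvector, except possibly $\mu_*=e^{-i\omega_*T}=-e^{i\eta\Delta T/k}$, which has at most three.*

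### B. Opening of the tongues

To turn this count into an instability, we use the positivity argument of Krein and Lyubarskii [15]. We derive the form that we need. Equation (4) gives $\partial_kH\ge k-|\eta|$. Differentiating $\Phi^\dagger\Sigma\,\partial_k\Phi$ in time, we find for $k>|\eta|$

$$
iF^\dagger\Sigma\,\partial_kF=\int_0^T\Phi^\dagger(\partial_kH)\Phi\,dt\equiv G>0 .\tag{18}
$$

Let $m$ multipliers meet at a point $\mu_0$ of the unit circle when $k=k_0>|\eta|$. Suppose that they stay on the circle for all real $k$ near $k_0$. The Puiseux series of their quasi-frequencies are then real on both sides of $k_0$. They contain no fractional powers, so the branches are analytic.

If $X$ is an eigenvector with $|\mu|=1$, then $X^\dagger\Sigma$ is a left eigenvector. Eigenvectors can be chosen analytic away from isolated points. Differentiating $FX=\mu X$ gives $T(\partial_k\omega)X^\dagger\Sigma X=X^\dagger GX$. Since $|\Phi X|^2\ge|X^\dagger\Sigma X|$, every branch obeys

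$$
|\partial_k\omega|\ge k-|\eta|>0 ,\tag{19}
$$

and this extends to the isolated points by continuity. Consequently $\det[F(k)-\mu_0]$ has a zero of order exactly $m$ at $k_0$.

We can compute this order in a second way. By Eq. (18), the matrix of $\partial_kF$ between the left and right eigenspaces of $\mu_0$ is nonsingular. Expanding the determinant in blocks then shows that the order equals the number of independent eigenvectors. There must be $m$ of them, which contradicts Sec. IV A if $m\ge2$ and $\mu_0\ne\mu_*$. Hence

> *For $k>|\eta|$, multipliers that collide on the unit circle at any point other than $\mu_*$ cannot all stay on it. An exponentially unstable band adjoins the collision.*

### C. Infinitely many unstable bands

Choose $k_2>k_1\ge|\eta|$ such that

$$
k_1^2(k_1-|\eta|)\ge|\eta\Delta|,\qquad (k_2-|\eta|)^2-(k_1-|\eta|)^2>2R .\tag{20}
$$

Suppose that the whole interval $(k_1,k_2)$ is stable. The four quasi-frequencies are then real analytic and satisfy Eq. (19). Their sum is constant by Eq. (5), so some branch $\omega^\uparrow$ increases and another branch $\omega^\downarrow$ decreases.

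The difference $\omega^\uparrow-\omega^\downarrow$ grows by more than $2R$. It therefore equals two consecutive multiples of $R$ at points $k'<k''$. By Sec. IV B, both branches equal $\omega_*$ modulo $R$ at both points.

However, $|\partial_k\omega_*|=|\eta\Delta|/k^2<k-|\eta|$. Thus $\omega^\uparrow-\omega_*$ and $\omega_*-\omega^\downarrow$ strictly increase, and each must gain at least $R$ between $k'$ and $k''$. Their sum gains only $R$, which is a contradiction.

It remains to check that the unstable bands do not fuse into a half-line. Without the terms that couple $u$ to $v$, the propagator of Eq. (3) is $\mathrm{diag}(e^{-i\epsilon t}\mathcal U_1,e^{i\epsilon t}\mathcal U_2)$. The matrices $\mathcal U_i$ are unitary, with $\|\partial_t\mathcal U_i\|=O(k)$ and $\|\partial_k\mathcal U_i\|\le|\eta|T$ over one period. In the interaction picture the omitted terms carry the phases $e^{\pm2i\epsilon t}$. One integration by parts gives

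$$
F=\mathrm{diag}\big(e^{-i\epsilon T}\mathcal U_1(T),\,e^{i\epsilon T}\mathcal U_2(T)\big)+O(1/k).\tag{21}
$$

An eigenvector with $|\mu|\neq1$ has $|u|=|v|$ by Eq. (5). Instability therefore requires the spectra of the two blocks to come within $O(1/k)$ of each other. As $\epsilon$ advances by $R$, the $\mathcal U_i$ change by $O(1/k)$, while the two spectra make a full turn in opposite directions. Every such window at large $k$ thus contains stable points. We have shown that

> *For every $\eta\neq0$, $g>0$, $\Omega>0$, $\Delta$ and $0<\theta<\pi$, each interval (20) contains an open set of unstable wave numbers, and there are infinitely many disjoint unstable bands.*

This includes the one-dimensional BEC and quenches into the plane-wave phase.

### D. Zero detuning

For $\Delta=0$ we have $\mu_*=-1$, and the exceptional case can be settled as well. Half-period symmetries are known to forbid certain parametric resonances [16]. Here the symmetry is antilinear. Since $W(t+T/2)=-W(t)$, the map

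$$
\mathcal C:\ (u,v)(t)\mapsto(v^*,u^*)(t+T/2)\tag{22}
$$

takes solutions to solutions, and $\mathcal C^2=F$. The spectrum of $F$ is therefore invariant under complex conjugation.

On a $d$-dimensional eigenspace with real multiplier $\mu$, the matrix $C$ of this map satisfies $CC^*=\mu$, so $\mu^d=|\det C|^2$. As in Kramers' theorem, $d$ is even when $\mu<0$.

Suppose that exactly two multipliers lie near $-1$. If they left the circle, their moduli would differ. Each would then be real, negative and simple, which is impossible.

If instead more than two multipliers equal $-1$, all four do, because $\det F=1$. There are at most three eigenvectors, so Sec. IV B gives an instability. Therefore

> *At $\Delta=0$ and $k>|\eta|$, a collision on the unit circle fails to open an unstable band if and only if it is a collision of exactly two multipliers at $-1$.*

The closure of such a pair holds for every $k>0$. These collisions are the odd fundamental resonances. The very faint $n=1$ arcs reported at zero detuning in Ref. [10] thus cannot be exponential instabilities of this type.

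## V. Discussions of the combination resonances

The combination tongues start at $k_n=nR/\sqrt{nR+g}$. To follow them, we use the density and spin variables of Refs. [5,10], writing $u=u_d\,\alpha+u_s(-b,a)^{\mathsf T}$ and likewise for $v$. In this basis $W$ has diagonal elements $\pm(z\cos\theta+w\sin\theta\cos Rt)$. Its upper off-diagonal element is

$$
h=\sum_lh_le^{ilRt},\qquad h_0=-z\sin\theta,\quad h_1=wa^2,\quad h_{-1}=-wb^2 .
$$

Define $\omega_\pm=\omega_d\pm\epsilon$, $U=\omega_+/(2\sqrt{\epsilon\omega_d})$, $V=\omega_-/(2\sqrt{\epsilon\omega_d})$ and $\lambda=2w\sin\theta/R$. We introduce

$$
(D_+,D_-)=e^{\frac i2\lambda\sin Rt}(Uu_d+Vv_d,\ Vu_d+Uv_d),\qquad (S_+,S_-)=e^{-\frac i2\lambda\sin Rt}(u_s,v_s).
$$

With $\zeta=z\cos\theta$, $N=he^{i\lambda\sin Rt}$ and $M=h^*e^{i\lambda\sin Rt}$, Eq. (3) becomes exactly

$$
\begin{aligned}
i\dot D_+&=(\omega_d+\zeta)D_++UNS_++VMS_-, & i\dot S_+&=(\epsilon-\zeta)S_++N^*(UD_+-VD_-),\\
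i\dot D_-&=(-\omega_d+\zeta)D_-+VNS_++UMS_-, & i\dot S_-&=(-\epsilon-\zeta)S_-+M^*(UD_--VD_+).
\end{aligned}\tag{23}
$$

The Fourier coefficients of $N$ and $M$ are real. Up to $O(\eta^3)$ they are

$$
N_l=h_l+\tfrac\lambda2(h_{l-1}-h_{l+1}),\qquad M_{-l}=h_l-\tfrac\lambda2(h_{l-1}-h_{l+1}).\tag{24}
$$

There are two combination tongues for each $n$, formed by $(D_+,S_-)$ and by $(S_+,D_-)$. The map $(u,v)\to(v^*,u^*)$ exchanges them and reverses $\eta$. If the first peaks at $k_n(\eta)$, the second therefore peaks at $k_n(-\eta)$.

Equations (23) couple only $D$ to $S$, so the frequency shifts contain no terms cubic in $N$ and $M$. Subtracting the second-order shift of $S_-$ from that of $D_+$ gives the frequency mismatch of the first tongue,

$$
\Lambda=\omega_+-nR+2\zeta+U^2\sum_l\Big[\frac{N_l^2}{\omega_-+2\zeta+lR}-\frac{M_{-l}^2}{\omega_--2\zeta+lR}\Big]-2V^2\sum_{l\ne-n}\frac{M_l^2}{\omega_++2\zeta+lR}+O(\eta^4).\tag{25}
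$$

By the Appendix, $k_n(\eta)$ is analytic in $\eta$ and satisfies

$$
\Lambda=\frac{2\,\partial_k(\kappa^2)}{\partial_k\Lambda}+O(\eta^{4n}),\tag{26}
$$

where $\kappa=O(\eta^n)$ is the resonant coupling. For $n\ge2$ the right side is $O(\eta^4)$. We will also use

$$
\partial_k\omega_+=2U^2k,\qquad\text{and, at }k=k_n,\qquad U^2=\frac{(nR+g)^2}{nR(nR+2g)},\quad \frac VU=\frac{g}{nR+g}.
$$

### A. $\Delta=0$

In this case the two $U^2$ terms in Eq. (25) cancel at second order. The density and spin waves both shift, but their sum moves only through the factor $V^2$. The function $k_n(\eta)$ is even, because reversing $w$ amounts to a shift of time.

For $n=1$ we have $\kappa^2\simeq V^2w^2a^4$. Using $dV^2/d\epsilon=-g^2/(2\omega_d^3)$, the right side of Eq. (26) becomes $\kappa^2[1/(\epsilon U^2)-2/\omega_d]$. Solving for the peak at any $n$, we obtain

$$
\frac{k_n(\eta)}{k_n}=1+\frac{\eta^2g^2}{\Omega(n\Omega+g)^2}\Big[C_n\cos^4\frac\theta2+\frac{1}{n+1}\sin^4\frac\theta2\Big]+O(\eta^4).\tag{27}
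$$

Here $C_n=1/(n-1)$ for $n\ge2$, and $C_1=(2g^2-\Omega^2)/[(\Omega+g)(\Omega+2g)]$. For the parameters of the table, the relative drifts at $n=1,2,3$ are $\eta^2/216$, $\eta^2/150$ and $3\eta^2/1568$. These small coefficients account for the nearly vertical tongues of Ref. [10] at weak coupling.

There is also an exact bound at any coupling. In a combination tongue the two growing multipliers are $\mu$ and $\mu^*$, with $|\mu|=e^{\Gamma T}$. Arrange a basis of the growing solutions as the columns of $2\times2$ matrices $\mathsf u(t)$ and $\mathsf v(t)$. Equation (5) forces $\mathsf u^\dagger\mathsf u=\mathsf v^\dagger\mathsf v$, so $\mathsf u$ is invertible and $\mathsf v\mathsf u^{-1}$ is unitary. Since $W$ is traceless, Eq. (3) gives

$$
i\frac{d}{dt}\ln\det\mathsf u=k^2+g+g\,\alpha^{\mathsf T}\mathsf v\mathsf u^{-1}\alpha .
$$

The last term has modulus at most $g$. Over one period, $\ln\det\mathsf u$ changes by $2\Gamma T-2\pi in'$, where $n'$ is an integer winding number. By continuity, $n'$ is constant along the tongue. As $\eta\to0$ we have $\det\mathsf u\propto e^{-i(\omega_d+\epsilon)t}$, so $n'=n$. Averaging over the period gives

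$$
(k^2+g-n\Omega)^2+4\Gamma^2\le g^2 .\tag{28}
$$

As long as its growing multipliers remain a conjugate pair, the $n$th combination tongue thus stays in $n\Omega-2g\le k^2\le n\Omega$ and has $\Gamma\le g/2$, however large $\gamma$ is.

### B. $\Delta\neq0$

The term $2\zeta$ in Eq. (25) is odd in $\eta$ and separates the two tongues:

$$
k_n(\eta)-k_n(-\eta)=-2\eta\Delta\cos\theta\,\frac{n(nR+2g)}{(nR+g)^2}+O(\eta^3).\tag{29}
$$

This is a Doppler splitting, caused by the opposite mean velocities of the density and spin waves. It vanishes for $\phi=-\pi/2$, the quench for which Ref. [10] observed the splitting, so that case requires the next order.

For $\theta=\pi/2$ we have $h_0=-z$, $h_{\pm1}=\pm w/2$ and $\lambda=2w/R$. By Eq. (24), the cubic part of $N_l^2$ is $2zw^2/R$ for $l=0$ and $-zw^2/R$ for $l=\pm1$. The cubic part of $M_{-l}^2$ has the opposite sign. For $n\ge2$, the cubic term of Eq. (25) is therefore

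$$
4zw^2R\Big[\frac{U^2}{\omega_-(R^2-\omega_-^2)}-\frac{V^2}{\omega_+(\omega_+^2-R^2)}\Big].
$$

With $\omega_-=nRg/(nR+g)$, the splitting is

$$
k_n(\eta)-k_n(-\eta)=-\frac{4\eta^3k_n^2\Delta\Omega^2}{R^2}\Big[\frac{1}{\omega_-(R^2-\omega_-^2)}-\frac{g^2}{n(n^2-1)R^3(nR+g)^2}\Big]+O(\eta^5).\tag{30}
$$

The bracket is positive for $g\le R$. For $n=1$, Eq. (29) shows that the splitting is also $O(\eta^3)$.

The widths are of order $\eta^n$. At $\theta=\pi/2$, the two parts of the $n=1$ and $n=2$ tongues therefore overlap at weak coupling and can separate only at finite coupling. This is consistent with the behavior found numerically in Ref. [10]. For $n\geq2$ and $\cos\theta\ne0$, the two parts are separate at arbitrarily weak coupling.

## VI. Conclusion

We have obtained the leading growth rates and widths of the Faraday tongues of all orders in a quenched SO-coupled BEC, Eqs. (13) and (14). The scalar factor behind this formula also controls the spectrum at arbitrary coupling. It shows that every nonstationary uniform Rabi oscillation has infinitely many unstable bands in each direction with $\gamma k_x\ne0$. At zero detuning, and for $k>|\eta|$, only a collision of exactly two multipliers at $-1$ fails to open a band. Equations (27)–(30) describe the drift and splitting of the combination tongues. They predict that changing the quench phase turns a cubic splitting into a linear one, which could be tested in a box trap.

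Our results concern linear stability with equal interaction coefficients. The expansions in $\eta$ are not uniform in $n$, and at nonzero detuning we have not classified collisions that occur exactly at $\mu_*$. The saturation of the pattern requires a nonlinear analysis.

## Appendix: Two-mode reduction near $\eta=0$

Regard Eq. (7) as a symmetric linear system on square-summable sequences. At a nondegenerate resonance with $\eta=0$ and $\omega=-\omega_{\rm I}$, its kernel is spanned by $X_-$ at site $0$ and $X_+$ at site $n$. These modes continue analytically in $k$ and $z$.

On their $\Sigma$-orthogonal complement the system with $w=0$ has a bounded inverse, because $K^{-1}(\omega_j)=O(1/|j|)$. For small $\eta$, the complement can therefore be eliminated by a convergent Neumann series. Each power of $w$ moves one step along the chain. Closed paths have even length, and paths from $0$ to $n$ have length $n,n+2,\dots$. The exact condition for a Floquet solution becomes

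$$
\det\begin{pmatrix}-(\omega-r_-)+O(w^2)&-w^n[\mathcal M+O(w^2)]\\ -w^n[\mathcal M+O(w^2)]&\omega+nR-r_++O(w^2)\end{pmatrix}=0 .\tag{A1}
$$

The matrix is symmetric and real analytic in $\omega$, $k$ and $\eta$.

The diagonal entries have simple zeros $\tilde r_-=r_-+O(w^2)$ and $\tilde r_+=r_+-nR+O(w^2)$. Put $\Lambda=\tilde r_+-\tilde r_-$ and $\bar\omega=(\tilde r_++\tilde r_-)/2$. After division by analytic factors $1+O(w^2)$, Eq. (A1) reads

$$
(\omega-\bar\omega)^2+\kappa_0(\omega)^2=\Lambda^2/4,\qquad \kappa_0=w^n[\mathcal M+O(w^2)].\tag{A2}
$$

The function $\kappa_0$ and its derivatives in $\omega$ and $k$ are $O(\eta^n)$. The left side therefore has a nondegenerate minimum $\kappa^2$ on the real axis, with $\kappa=\kappa_0(\bar\omega)[1+O(\eta^{2n})]$. It can be written as $\kappa^2+f(\omega)^2$, where $f$ is real analytic and $\partial_\omega f=1+O(\eta^{2n})$. The two roots are thus real when $|\Lambda|\ge2|\kappa|$. Otherwise,

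$$
(\mathrm{Im}\,\omega)^2=[1+O(\eta^{2n})]\,\big(\kappa^2-\Lambda^2/4\big),\tag{A3}
$$

where the prefactor is analytic.

Since $\partial_k\Lambda=\partial_k(\omega_{\rm I}+\omega_{\rm II})+O(\eta)$ is positive, the unstable set is the interval between the simple zeros of $\Lambda\pm2\kappa$. Its peak growth rate is $|\kappa|[1+O(\eta^n)]$, with $\kappa$ evaluated at $\Lambda=0$. That point lies within $O(w^2)$ of the point where $r_+-r_-=nR$ and $\omega=r_-$. This proves Eq. (11) and the width formula.

At $\eta=0$, the right side of Eq. (A3) has a nondegenerate maximum in $k$. The peak position is therefore analytic in $\eta$, and differentiating Eq. (A3) gives Eq. (26).

The same reduction applies to Eqs. (23), with $N$ and $M$ as the perturbation. Their $l$th harmonics are $O(\eta^{|l|})$, so again $\kappa=O(\eta^n)$. Closed paths alternate between $D$ and $S$. The second-order shifts therefore determine $\Lambda$ up to $O(\eta^4)$, as used in Eq. (25).
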